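\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Resolution of the wavefront set by multiple wavelets]{Necessary and sufficient conditions for the resolution of the wavefront set by multiple wavelets}
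\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fell, F\"uhr and Voigtlaender gave sufficient conditions on a dilation group $H\subset\GL(d,\R)$ under which a sequence of wavelets characterizes the wavefront set by coefficient decay. We determine all closed groups for which such a characterization exists. We allow any countable family of admissible Schwartz wavelets, any sets of dilations and any rates of decay, and we make no assumption on the dual action.

A characterization exists in one direction if and only if the dual action is isotropic modulo a normal subgroup of shears. In that case one explicit sequence of wavelets works for all tempered distributions and all directions in the frequency domain of $H$. For groups with an open dual orbit, the condition is that $e^{-tX}$ and $e^{t(X-I)}$ stay bounded for $t\ge0$, for a single matrix $X$ in the Lie algebra.

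Neither microlocal admissibility nor the weak cone approximation property is necessary. The shearlet groups resolve the wavefront set precisely when all exponents lie in the closed interval $[0,1]$, and certain cyclic groups resolve it as well.
\end{abstract}

\maketitle

\noindent\textbf{\small Keywords:} {\small wavefront set; continuous wavelet transform; dilation group; dual action; shearlets}

\noindent\textbf{\small AMS Subject Classification:} {\small 42C15; 42C40; 46F12}

\section{Introduction}

\subsection{The wavefront set and continuous wavelet transforms}

The wavefront set records where a distribution is singular, and in which directions. Whether it can be read off from the size of wavelet coefficients depends on the dilations that generate the wavelet system. This paper describes that dependence for characterizations that use a sequence of wavelets.

We use the notation of \cite{FFV}, with $d\ge2$. A $\xi$-neighborhood is a relatively open set $W\subset S^{d-1}$ containing $\xi$. We put $C(W)=\R^+W$ and $C(W,R)=\{\eta\in C(W):|\eta|>R\}$. A pair $(x,\xi)\in\R^d\times S^{d-1}$ is a \textbf{regular directed point} of $u\in\cS'(\R^d)$ if $\widehat{\varphi u}$ decays rapidly on $C(W)$, for some $\xi$-neighborhood $W$ and some $\varphi\in C_c^\infty(\R^d)$ equal to one near $x$. The remaining pairs form the \textbf{wavefront set}.

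Throughout, $H$ is a closed subgroup of $\GL(d,\R)$ with left Haar measure $\mathrm{d}h$, and $\cO\subset\R^d\setminus\{0\}$ is a nonempty open cone that is invariant under the dual action $\eta\mapsto h^T\eta$. There are no other standing assumptions. The wavelet transform with respect to $\psi\in\cS(\R^d)$ is
\[
W_\psi u(y,h)=\langle u\mid\pi(y,h)\psi\rangle,\qquad
[\pi(y,h)\psi](z)=|\det h|^{-1/2}\psi(h^{-1}(z-y)).
\]
As in \cite{FFV}, we call $\psi\in\cS(\R^d)$ \textbf{admissible} if
\begin{equation}\label{eq:adm}
\int_H|\widehat\psi(h^T\eta)|^2\dd h=1\qquad\text{for all }\eta\in\cO .
\end{equation}
It is \textbf{bandlimited} if $\widehat\psi$ has compact support. We write $V\Subset\cO$ if $V$ is open with compact closure in $\cO$, and we let
\[
K_o(W,V,R)=\{h\in H: h^{-T}V\cap C(W,R)\ne\varnothing\}.
\]

\subsection{Characterizations using multiple wavelets}

The main result of Fell, F\"uhr and Voigtlaender \cite[Theorem 4.6(a)]{FFV} concerns groups that satisfy their Assumption 2.1, and in particular act properly on $\cO$. It requires a nonincreasing sequence of sets $V_n\Subset\cO$, admissible wavelets with $\supp\widehat\psi_n\subset V_n$, and two conditions at $\xi$:
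\begin{itemize}
\item \emph{Microlocal admissibility.} On some set $K_o(W_0,V_{n_0},R_0)$, a positive power of $\|h\|$ is integrable, and $\|h^{-1}\|\le C\|h\|^{-\alpha}$ for some $\alpha>0$.
\item \emph{The weak cone approximation property.} For all $W,R$ there are $n,W',R'$ such that $h^{-T}V_n\subset C(W,R)$ for every $h\in K_o(W',V_n,R')$.
\end{itemize}
Here $W_0,W,W'$ are $\xi$-neighborhoods. The conclusion is that $(x,\xi)$ is a regular directed point of $u$ if and only if, for some $n\ge n_0$, some neighborhood $U$ of $x$ and some $W,R$,
\begin{equation}\label{eq:ffv}
\forall N\ \exists C_N\ \forall y\in U\ \forall h\in K_o(W,V_n,R):\quad |W_{\psi_n}u(y,h)|\le C_N\|h\|^N .
\end{equation}
Their single wavelet theorem is the special case of a constant sequence.

This theorem followed results for curvelets \cite{CD}, for the similitude group \cite{PV} and for planar shearlets \cite{KL,Gr}. Alberti, Dahlke, De Mari, De Vito and F\"uhr \cite{ADDDF} verified its hypotheses for generalized shearlet groups with exponents in $(0,1)$. F\"uhr and Ghandehari \cite{FG} treated finite orders of smoothness and wavelets that are not bandlimited, for irreducibly admissible groups and under hypotheses of the same kind. The conditions on the group in these papers are sufficient conditions. The obstruction in \cite[Lemma 4.10]{FFV} applies only to single wavelets, and we know of no earlier converse to the multiple wavelet theorem.

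\subsection{Decay tests and the main result}

A converse should not depend on the particular sets $K_o$, or on the use of $\|h\|$ as a scale. We therefore admit a much larger class of criteria.

\begin{defn}\label{def:test}
A \textbf{decay test} consists of an admissible wavelet $\psi$ and arbitrary functions $w_N:H\to[0,\infty)$, $N\in\N$. A distribution $u$ \textbf{passes} the test if there is a neighborhood $U$ of $0$ with
\[
\sup_{y\in U,\,h\in H}w_N(h)\,|W_\psi u(y,h)|<\infty\qquad\text{for all }N.
\]
The group $H$ \textbf{resolves} $\xi\in\cO\cap S^{d-1}$ if there is a countable family of decay tests such that, for every $u\in L^2(\R^d)$, the pair $(0,\xi)$ is a regular directed point of $u$ exactly when $u$ passes at least one of them.
\end{defn}

A test has \textbf{standard weights} if $w_N(h)=\mathbf 1_K(h)\|h\|^{-N}$ for some $K\subset H$. The criterion \eqref{eq:ffv} amounts to countably many such tests, since $W$ may be taken from a countable base and $R$ from $\N$.

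Our main result, Theorem \ref{thm:main}, states that
\begin{align*}
H\text{ resolves some direction}
&\iff\text{the dual action is isotropic modulo shears}\\
&\iff\text{one sequence }(\psi_n,V_n)\text{ works for all }u\in\cS',\ x\in\R^d,\ \xi\in\cO\cap S^{d-1}.
\end{align*}
The middle condition is Definition \ref{def:ims}. The last line refers to \eqref{eq:ffv} with $\|h^{-1}\|^{-N}$ in place of $\|h\|^N$; under microlocal admissibility the two scales give the same criterion. We also determine exactly when bandlimited wavelets or standard weights can be used.

\subsection{Proof strategy: Limits of normalized dilations}

Suppose that $H$ resolves $\xi$. The uniform boundedness principle yields a bounded sequence $h_n\in H$ such that $h_n^{-T}/\|h_n^{-1}\|$ converges to a matrix $P$, usually singular, that maps $\{\widehat\psi\ne0\}$ into a narrow cone. We deduce that the orbit space of the dual action is compact, and that $P$ induces a \emph{homeomorphism} of it. The directions collapsed by $P$ must then be tangent to the orbits. This produces a group of shears inside $H$, and modulo these shears the dilations are isotropic.

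Conversely, this structure tells us how to choose the wavelets. We take them bandlimited in the isotropic variables and compactly supported in the sheared ones. The small supports take over the role of microlocal admissibility.

\subsection{Overview of the paper}

Section \ref{sec:cond} introduces the conditions on the dual action. Section \ref{sec:suff} proves that they are sufficient, and Section \ref{sec:nec} that they are necessary. Section \ref{sec:main} contains the main theorem and its spectral form for a single orbit. Examples follow in Section \ref{sec:ex}.

\section{Structural conditions on the dual action}\label{sec:cond}

We work with the group $L=H^T$ and its Lie algebra $\fl$. The isomorphism $h\mapsto g=h^{-T}$ identifies $H$ with $L$, and the letters $h,g$ always correspond in this way. Thus \eqref{eq:adm} reads $\int_L|\widehat\psi(g^{-1}\eta)|^2\dd g=1$. An \emph{orbit} is an $L$-orbit in $\cO$. The action is \emph{proper} if $\{g:gQ\cap Q\neq\varnothing\}$ is compact for every compact $Q\subset\cO$. It is \emph{cocompact} if some compact subset of $\cO$ meets every orbit.

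Given a subspace $E\subset\R^d$, we write $\zeta=\zeta'+\zeta''$ with $\zeta'\in E^\perp$ and $\zeta''\in E$. A matrix $A$ with $AE\subset E$ induces a map $\bar A$ on $\R^d/E\cong E^\perp$, given by $\bar A\zeta'=(A\zeta)'$.

\begin{defn}\label{def:ims}
The dual action is \textbf{isotropic modulo shears} if the following hold.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} It is proper and cocompact, and $\R^+L\eta$ is dense in $\cO$ for every $\eta\in\cO$.
\item\label{I2} There are an $L$-invariant subspace $E\ne\R^d$ and a closed connected normal subgroup $\cN\subset L$ of unipotent matrices such that $\cN\eta=\eta+E$ for all $\eta\in\cO$.
\item\label{I3} There are $C>0$, $\eps\in(0,1)$ and elements $\gamma_r\in L$, $r\ge1$, with
\begin{equation}\label{eq:gamma}
\|\gamma_r\|\le Cr,\qquad \|\bar\gamma_r^{-1}\|\le Cr^{-1},\qquad \|\gamma_r|_E\|\le Cr^{1-\eps},\qquad \|\gamma_r^{-1}\|\le C.
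\end{equation}
\end{enumerate}
We speak of the \textbf{contractive case} if the last bound can be improved to $\|\gamma_r^{-1}\|\le Cr^{-\eps}$.
\end{defn}

The case $E=\{0\}$ is allowed, and it covers the similitude and diagonal groups. Condition \ref{I2} implies $\cO+E=\cO$. A compact group of unipotent matrices is trivial, so $\nu\mapsto\nu\eta$ is a diffeomorphism from $\cN$ onto $\eta+E$ for each $\eta\in\cO$.

We will see that \ref{I2} and \ref{I3} can be replaced by a condition on one sequence of matrices.

\begin{defn}
A sequence $(r_n,g_n)$ in $\R^+\times L$ with $r_n\to\infty$ is a \textbf{scaling sequence} if the matrix limits
\[
P=\lim_n g_n/r_n,\qquad h_\infty=\lim_n g_n^{-T}
\]
exist and the preimage $P^{-1}(\cO)$ meets every orbit. It is \textbf{contractive} if $h_\infty=0$.
\end{defn}

The next lemma collects two elementary facts. For other links between wavelets and proper actions, see \cite{CFT}.

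\begin{lem}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item If an admissible wavelet exists, then the dual action is proper.
\item If invertible matrices $A_n$ map an open set $D$ onto itself and converge to an invertible matrix $A$, then $AD=D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\eta_k\to\eta$ and $l_k\eta_k\to\tilde\eta$ in $\cO$, with $l_k\in L$. Choose a compact $K\subset L$ such that the continuous function $\int_K|\widehat\psi(g^{-1}\cdot)|^2\dd g$ exceeds $1/2$ at $\eta$ and at $\tilde\eta$. For large $k$, each of the sets $K$ and $l_k^{-1}K$ carries more than half of the admissibility integral at $\eta_k$. Hence they intersect, and $l_k$ lies in the compact set $KK^{-1}$.

(b) If $\eta\in D$, then $A_n^{-1}A\eta\to\eta$, so $A\eta\in A_nD=D$ for large $n$. The same argument applies to the inverses.
\end{proof}

\begin{rem}\label{rem:compact}
Let $\cO_1\subset\cO$ be an open cone with $\cO_1+E=\cO_1$. Suppose that the $\gamma_r$ preserve $E$ and $\cO_1$ and satisfy \eqref{eq:gamma}. The closure of $\{\bar\gamma_r/r\}$ is a compact subset of $\GL(E^\perp)$, and its elements preserve $\cO_1\cap E^\perp$ by Lemma \ref{lem:basic}(b). So the maps $(\bar\gamma_r/r)^{\pm1}$ send a given compact subset of $\cO_1\cap E^\perp$ into a compact subset that does not depend on $r$. Note also that a bounded set is relatively compact in $\cO_1$ as soon as its projection to $E^\perp$ is.
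\end{rem}

The estimates \eqref{eq:gamma} extend to all dilations that occur in the sets $K_o$.

\begin{lem}\label{lem:uniform}
Let the action be isotropic modulo shears, and let $Q\subset\cO$ be compact. If $g\in L$ and $r\ge1$ satisfy $gQ\cap rQ\ne\varnothing$, then \eqref{eq:gamma} holds with $g$ in place of $\gamma_r$ and a constant depending only on $Q$. In the contractive case the same is true of the improved bound.
\end{lem}

\begin{proof}
Let $gq=rp$ with $p,q\in Q$, and put $\zeta=r\bar\gamma_r^{-1}p'\in E^\perp$. By Remark \ref{rem:compact}, $\zeta$ lies in a fixed compact subset of $\cO$. So does $\gamma_r\zeta/r$, which is bounded and has projection $p'$. Choose $\nu\in\cN$ with $\nu\gamma_r\zeta/r=p$. Then $k=(\nu\gamma_r)^{-1}g$ maps $q$ to $\zeta$. By properness, $\nu$ and $k$ lie in a fixed compact subset of $L$. The claim follows from $g=\nu\gamma_rk$.
\end{proof}

\begin{lem}\label{lem:haar}
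\begin{enumerate}[label=(\alph*)]
\item For $t\ge1$, the set $\{g\in L:\|g\|\le t,\ \|g^{-1}\|\le t\}$ has Haar measure $O(t^{2d^2})$.
\item Let the action be isotropic modulo shears, and let $0\le a\in C_c^\infty(\cO\cap E^\perp)$. There is a smooth $L$-invariant function $m_a$ on $\cO$ such that
\begin{equation}\label{eq:weil}
\int_L a\big((g^{-1}\eta)'\big)\,b\big((g^{-1}\eta)''\big)\dd g=m_a(\eta)\int_Eb\qquad(\eta\in\cO)
\end{equation}
for all integrable Borel functions $b$ on $E$. It is positive on each orbit that meets $\{a>0\}+E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set is covered by $O(t^{2d^2})$ norm balls of radius $1/(2t)$ whose centers $g_i$ belong to it. The part of $L$ in such a ball lies in $g_i\{k\in L:\|k-I\|\le1/2\}$, which is a left translate of a fixed compact set.

(b) First let $b\ge0$, and integrate over the cosets $g\cN$ by Weil's formula. The group $\cN$ is unimodular. For $\zeta=g^{-1}\eta$, it acts simply transitively on $\zeta+E$ and preserves Lebesgue measure there. The inner integral is therefore $c(\zeta)a(\zeta')\int_Eb$, where $c(\zeta)>0$ does not depend on $b$. This proves \eqref{eq:weil} with some $m_a(\eta)\in[0,\infty]$.

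Now take $0\le b\in C_c^\infty(E)$ with integral one. Then $a\otimes b\in C_c^\infty(\cO)$, so $m_a$ is finite and smooth by properness. The same choice gives invariance and positivity. General $b$ follow by linearity.
\end{proof}

\section{Wavelet criteria without microlocal admissibility}\label{sec:suff}

In this section the dual action is isotropic modulo shears. We first construct the wavelets.

Fix a unit vector $\xi_0\in\cO\cap E^\perp$. Choose $\delta_n\downarrow0$ with $\delta_1<1$ so small that the compact set $Q_0=\{q:|q'|=1,\ |q'-\xi_0|\le\delta_1,\ |q''|\le1\}$ lies in $\cO$. Let
\[
D_n=\Big\{\zeta'\in E^\perp: R_n^{-1}<|\zeta'|<R_n,\ \Big|\frac{\zeta'}{|\zeta'|}-\xi_0\Big|<\delta_n\Big\},\qquad
V_n=\{\zeta:\zeta'\in D_n,\ |\zeta''|<|\zeta'|\}.
\]
By \ref{I1}, every orbit meets $V_n$ once $R_n$ is large enough, and one value $R_n>1$ serves for all orbits. We fix such a value. Again by cocompactness, there is $0\le a_n\in C_c^\infty(D_n)$ such that $\{a_n>0\}+E$ meets every orbit. Define $\alpha_n\in\cS(E^\perp)$ by $\widehat\alpha_n=a_n/\sqrt{m_{a_n^2}}$. The denominator is constant on orbits, and hence on cosets of $E$. Therefore $m_{|\widehat\alpha_n|^2}\equiv1$.

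Next choose $\beta_n\in\cS(E)$ with $\|\beta_n\|_2=1$ as follows.
\begin{itemize}
\item In the contractive case, let $\supp\widehat\beta_n\subset B_{1/R_n}(0)$.
\item Otherwise, let $\supp\beta_n\subset B_{\delta_n}(0)$ and $\beta_n(0)\ne0$.
\end{itemize}
If $E=\{0\}$, we are in the contractive case and take $\beta_n=1$. By \eqref{eq:weil}, the wavelets
\[
\psi_n(x)=\alpha_n(x')\beta_n(x'')
\]
are admissible. In the contractive case, $\supp\widehat\psi_n\subset V_n$.

Now fix $\xi\in\cO\cap S^{d-1}$ and a $\xi$-neighborhood $W_0$ with $\overline{W_0}\subset\cO$. Write $K_n=K_o(W_0,V_n,R_n)$ and $\lambda=\|h^{-1}\|=\|g\|$. If $h\in K_n$, there is $\zeta\in V_n$ with $g\zeta\in C(W_0,R_n)$. Then Lemma \ref{lem:uniform} applies with $Q=Q_0\cup\overline{W_0}$ and $r=|g\zeta|/|\zeta'|>1$, and it shows that $\lambda$ is comparable to $r$. Note that $h$ preserves $E^\perp$ and acts there as the transpose of $\bar g^{-1}$. We obtain a constant $C_0\ge1$, \emph{independent of $n$}, such that
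\begin{equation}\label{eq:K}
\begin{gathered}
\lambda\ge C_0^{-1},\qquad |g\zeta|\ge C_0^{-1}\lambda|\zeta'|,\qquad \|g|_E\|\le C_0\lambda^{1-\eps},\\
\|h|_{E^\perp}\|\le C_0\lambda^{-1},\qquad \|h\|\le C_0
\end{gathered}
\end{equation}
for all $h\in K_n$ and $\zeta\in\R^d$. In the contractive case we also have $\lambda^{-1}\le\|h\|\le C_0\lambda^{-\eps}$. The symbol $O(\lambda^{-\infty})$ will mean $O(\lambda^{-N})$ for every $N$.

\begin{lem}\label{lem:space}
Let $\sigma>0$ and $f=\alpha_n\otimes\beta$ with $\beta\in\cS(E)$. Unless we are in the contractive case, assume that $|x''|\le\sigma/(2C_0)$ on $\supp\beta$. Then every derivative of $\pi(0,h)f$ is $O(\lambda^{-N}(1+|z|)^{-N})$ for all $N$, uniformly for $|z|\ge\sigma$ and $h\in K_n$.
\end{lem}

\begin{proof}
Let $|z|\ge\sigma$ and $x=h^{-1}z\in\supp f$. In the contractive case, $|x|\ge\lambda^\eps|z|/C_0$. Otherwise $|z|\le C_0|x'|/\lambda+\sigma/2$, so $|x|\ge\lambda|z|/(2C_0)$. Normalization and differentiation contribute only fixed powers of $\lambda$, and $f$ is a Schwartz function.
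\end{proof}

The decay condition we use is
\begin{equation}\label{eq:decay}
\forall N\ \exists C_N\ \forall y\in U\ \forall h\in K_o(W,V_n,R):\quad |W_{\psi_n}u(y,h)|\le C_N\|h^{-1}\|^{-N}.
\end{equation}

\begin{thm}\label{thm:suff}
For all $u\in\cS'(\R^d)$, $x\in\R^d$ and $\xi\in\cO\cap S^{d-1}$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $(x,\xi)$ is a regular directed point of $u$.
\item There are a neighborhood $U$ of $x$, a $\xi$-neighborhood $W$ and $n_1\in\N$ such that \eqref{eq:decay} holds for all $n\ge n_1$ and all $R>0$.
\item Condition \eqref{eq:decay} holds for some $n$, some neighborhood $U$ of $x$, some $\xi$-neighborhood $W$ and some $R>0$.
\end{enumerate}
In the contractive case, $\|h^{-1}\|^{-N}$ may be replaced by $\|h\|^N$.
\end{thm}

\begin{proof}
If $v$ is a compactly supported distribution, then $\widehat v$ is polynomially bounded and
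\begin{equation}\label{eq:fourier}
|W_{\psi_n}v(y,h)|\le\lambda^{d/2}\int_{\R^d}|\widehat v(g\zeta)|\,|\widehat\psi_n(\zeta)|\dd\zeta .
\end{equation}

(1)$\Rightarrow$(2). Choose $\varphi\in C_c^\infty$ and $\sigma,\kappa>0$ such that $\varphi=1$ on $B_{2\sigma}(x)$ and $\widehat{\varphi u}$ decays rapidly on $C(W_1)$, where $W_1=B_{3\kappa}(\xi)\cap S^{d-1}\subset W_0$. Put $U=B_\sigma(x)$ and $W=B_\kappa(\xi)\cap S^{d-1}$. For $h\in K_n$ let
\[
Z_h=\{\zeta:\zeta'\in D_n,\ |\zeta''|\le\lambda^{\eps/2}|\zeta'|\}.
\]
By \eqref{eq:K}, we have $|g\xi_0|\ge\lambda/C_0$ and
\[
\Big|\frac{g\zeta}{|\zeta'|}-g\xi_0\Big|\le\lambda\big(\delta_n+C_0\lambda^{-\eps/2}\big)\qquad(\zeta\in Z_h).
\]
Hence there are $n_1$ and $\lambda_1\ge1$ such that the directions of $g\zeta$ and $g\xi_0$ differ by less than $\kappa$ whenever $n\ge n_1$, $\lambda\ge\lambda_1$ and $\zeta\in Z_h$. We also arrange $\delta_{n_1}\le\sigma/(2C_0)$.

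Fix $n\ge n_1$ and $R>0$. It suffices to treat $h\in K_o(W,V_n,R_n)$ with $\lambda\ge\lambda_1$. Indeed, for the other $h\in K_o(W,V_n,R)$, the set $gV_n$ meets a fixed compact subset of $\cO$. These $h$ form a relatively compact set, on which \eqref{eq:decay} holds by continuity.

For the $h$ under consideration, $V_n\subset Z_h$ and $gV_n$ meets $C(W)$. It follows that $gZ_h\subset C(W_1)$. Apply \eqref{eq:fourier} to $v=\varphi u$. On $Z_h$ we have $|g\zeta|\ge\lambda/(C_0R_n)$, so this part of the integral is $O(\lambda^{-\infty})$. Outside $Z_h$, the integrand vanishes unless $|\zeta|\ge\lambda^{\eps/2}/R_n$. That part is $O(\lambda^{-\infty})$ because $\widehat\psi_n$ decays rapidly.

Finally, Lemma \ref{lem:space} shows that each Schwartz seminorm of $(1-\overline\varphi)\pi(y,h)\psi_n$ is $O(\lambda^{-\infty})$, uniformly in $y\in U$. This bounds $W_{\psi_n}((1-\varphi)u)$ and proves (2).

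The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Here $n$ is fixed, and constants may depend on it. We may assume $U=B_{2\sigma}(x)$, $W\subset W_0$ and $R\ge R_n$. Multiplying $u$ by a cutoff that equals one on a sufficiently large ball preserves \eqref{eq:decay}, by Lemma \ref{lem:space}, and it does not change $u$ on $U$. So we may also assume that $u$ has compact support.

Outside the contractive case, $\psi_n$ may be too wide to reconstruct $u$ from its coefficients on $U$. As in \cite{HT}, we reconstruct with a second wavelet. Choose $\tilde\beta\in\cS(E)$ with $\langle\tilde\beta\mid\beta_n\rangle=1$ such that Lemma \ref{lem:space} applies to $\tilde\psi=\alpha_n\otimes\tilde\beta$ and our $\sigma$. In the contractive case take $\tilde\beta=\beta_n$; otherwise use $\beta_n(0)\ne0$. Put
\[
\Psi=\widehat{\tilde\psi}\,\overline{\widehat\psi_n}=|\widehat\alpha_n|^2\otimes b,\qquad\text{where } b\in\cS(E),\quad\int_Eb=1,
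\]
and let
\[
u_g=\mathcal F^{-1}\big[\widehat u\,\Psi(g^{-1}\cdot)\big]=|\det g|\int_{\R^d}W_{\psi_n}u(y,h)\,\pi(y,h)\tilde\psi\dd y .
\]
Then
\begin{equation}\label{eq:ug}
\sup_{B_\sigma(x)}|u_g|=O(\lambda^{-\infty})\qquad(h\in K_o(W,V_n,R)).
\end{equation}
For the integral over $y\in U$, this follows from \eqref{eq:decay}. For the integral over $y\notin U$, it follows from Lemma \ref{lem:space}, since \eqref{eq:fourier} bounds $\sup_y|W_{\psi_n}u(y,h)|$ by a power of $\lambda$.

Choose $\kappa\in(0,1/4)$ and a $\xi$-neighborhood $W_2$ such that $B_{3\kappa|\eta|}(\eta)\subset C(W)$ for all $\eta\in C(W_2)$. Let $\eta\in C(W_2)$, with $r=|\eta|$ large, and put
\[
L_\eta=\{g\in L:gV_n\cap B_{3\kappa r}(\eta)\ne\varnothing\}.
\]
For $g$ in this open set, we have $h\in K_o(W,V_n,R)$, and $\lambda$ is comparable to $r$ by \eqref{eq:K}. By Lemma \ref{lem:haar}(a), the measure of $L_\eta$ is bounded by a power of $r$. We claim that, for large $r$ and all $g\in L$,
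\begin{equation}\label{eq:claim}
g\zeta=\omega\in B_{\kappa r}(\eta),\quad\zeta'\in D_n,\quad|\zeta''|\le r^{\eps/2}\qquad\Longrightarrow\qquad g\in L_\eta .
\end{equation}
By \ref{I2}, there is a continuous path $g_s\in g\cN$, $0\le s\le1$, with $g_1=g$ and $g_s(\zeta'+s\zeta'')=\omega$. Put $e(s)=|g_s\zeta'-\omega|=s|g_s\zeta''|$. If $e(s)\le\kappa r$, then $g_s\in L_\eta$, because $\zeta'\in V_n$. In that case \eqref{eq:K} gives the better bound $e(s)\le Cr^{1-\eps/2}<\kappa r/2$. Since $e$ is continuous and $e(0)=0$, we get $e(1)\le\kappa r$. This proves \eqref{eq:claim}.

Let $\chi_\eta(\omega)=\int_{L_\eta}\Psi(g^{-1}\omega)\dd g$. This function vanishes outside $\cO$, and $|\chi_\eta|\le\|b\|_1$ by \eqref{eq:weil}. For $\omega\in B_{\kappa r}(\eta)$, equations \eqref{eq:weil} and \eqref{eq:claim} give
\[
|1-\chi_\eta(\omega)|\le\int_{|\zeta''|>r^{\eps/2}}|b(\zeta'')|\dd\zeta''=O(r^{-\infty}).
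\]
Now take $\varphi\in C_c^\infty(B_\sigma(x))$ equal to one near $x$. By Fubini's theorem,
\[
\widehat{\varphi u}(\eta)=\int_{L_\eta}\widehat{\varphi u_g}(\eta)\dd g+\int_{\R^d}\widehat\varphi(\eta-\omega)\big(1-\chi_\eta(\omega)\big)\widehat u(\omega)\dd\omega .
\]
The first term is $O(r^{-\infty})$ by \eqref{eq:ug}. So is the second: use the bound on $1-\chi_\eta$ in $B_{\kappa r}(\eta)$, and the decay of $\widehat\varphi$ outside that ball. This proves (1).

The last assertion follows from the inequalities $\lambda^{-1}\le\|h\|\le C_0\lambda^{-\eps}$ on $K_n$.
\end{proof}

\section{From wavelet criteria back to the dual action}\label{sec:nec}

We first turn a family of decay tests into a scaling sequence. For a wavelet $\psi$, let $\Omega_\psi=\{\widehat\psi\ne0\}$. If $\psi$ is admissible, this open set meets every orbit.

\begin{lem}\label{lem:baire}
Suppose that $H$ resolves $\xi$. Let $W=B_\kappa(\xi)\cap S^{d-1}$, with $\kappa<1$ and $\overline W\subset\cO$. Then there are an admissible $\psi$ and a scaling sequence whose limit satisfies $P\Omega_\psi\subset C(\overline W)$. If each test has a bandlimited wavelet or standard weights, then the sequence can be chosen contractive.
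\end{lem}

\begin{proof}
Consider the Hilbert space of pairs $(u_1,u_2)\in L^2\times L^2$ with $\widehat u_1=0$ on $C(W)$ and $u_2=0$ on $B_1(0)$. For each such pair, $(0,\xi)$ is a regular directed point of $u_1+u_2$. Indeed, if $\varphi\in C_c^\infty(B_1(0))$, then $\varphi u_2=0$, and $\widehat\varphi*\widehat u_1$ decays rapidly on a smaller cone.

By Baire's theorem, one of the tests, say $(\psi,(w_N))$, is passed by $u_1+u_2$ for a nonmeager set of pairs. The functional $(u_1,u_2)\mapsto W_\psi(u_1+u_2)(0,h)$ has norm $\ell(h)$, where
\[
\ell(h)^2=\int_{g\zeta\notin C(W)}|\widehat\psi(\zeta)|^2\dd\zeta+\int_{|hx|\ge1}|\psi(x)|^2\dd x .
\]
The Banach--Steinhaus theorem \cite[Theorem 2.5]{Ru} gives $\sup_hw_N(h)\ell(h)<\infty$ for each $N$.

Some $w_N$ is unbounded. Otherwise every $L^2$-function would pass the test, including the indicator of a ball whose boundary passes through $0$ with normal $\xi$. So there are $h_n\in H$ with $w_N(h_n)\to\infty$ and $\sum_n\ell(h_n)^2<\infty$. By the Borel--Cantelli lemma:
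\begin{itemize}
\item for almost every $x$ with $\psi(x)\ne0$, we have $|h_nx|<1$ for all large $n$;
\item for almost every $\zeta\in\Omega_\psi$, we have $g_n\zeta\in C(W)$ for all large $n$.
\end{itemize}
The points $x$ in the first statement span $\R^d$, so $(h_n)$ is bounded. Put $r_n=\|g_n\|$. After passing to a subsequence, $h_n\to h_\infty$ and $g_n/r_n\to P\ne0$. Then $|h_\infty x|\le1$ on $\supp\psi$, and $P$ maps $\Omega_\psi$ into the closed cone $C(\overline W)\cup\{0\}$.

If $P\zeta=0$ for some $\zeta\in\Omega_\psi$, then this cone contains $\pm Pv$ for all small $v$, which forces $P=0$. Thus $P\Omega_\psi\subset C(\overline W)\subset\cO$. In particular, $\widehat\psi$ vanishes on a half-space, so $\psi$ does not have compact support. Hence $h_\infty$ is singular and $r_n\to\infty$. We have found a scaling sequence.

If $\psi$ is bandlimited, then it is real analytic, so $\supp\psi=\R^d$ and $h_\infty=0$. If the weights are standard, then $w_N(h_n)\to\infty$ implies $h_n\to0$.
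\end{proof}

The numbers $r_n$ may be very sparse. The next lemma fills the gaps. Its proof adapts the argument behind Weil's lemma on monothetic groups \cite[Theorem 9.1]{HR}.

\begin{lem}\label{lem:gaps}
Let $\Gamma$ be a group and $\tau:\Gamma\to\R$ a homomorphism. Let $\rho$ be a representation of $\Gamma$ on a Euclidean space, with an invariant subspace $F$ and quotient representation $\bar\rho$. Suppose that $\tau(s_n)\to\infty$, that $\rho(s_n)|_F\to0$, and that $\bar\rho(s_n)$ converges to an invertible map. Then there are $C>0$ and $p_0,p_1,\ldots\in\Gamma$, with $p_0$ the identity, such that
\[
1\le\tau(p_{k+1})-\tau(p_k)\le C,\qquad\|\rho(p_k)\|\le C,\qquad\|\bar\rho(p_k)^{-1}\|\le2,\qquad\|\rho(p_k)|_F\|\le2^{-k}.
\]
\end{lem}

\begin{proof}
Let $G$ be the closure of $\bar\rho(\Gamma)$ in $\GL(F^\perp)$, and let $\mathcal U=\{A\in G:\|A-I\|\le1/2\}$. The set $\bigcup_n\mathcal U\bar\rho(s_n)$ is relatively compact in $G$. By density, it is covered by the sets $\mathcal U\bar\rho(b)^{-1}$, where $b$ runs through a finite set $\Gamma_0\subset\Gamma$. Fix $n$ so large that $\tau(s_nb)\ge1$ and $\|\rho(s_nb)|_F\|\le1/2$ for all $b\in\Gamma_0$. Define $p_{k+1}=p_ks_nb_k$, choosing $b_k\in\Gamma_0$ so that $\bar\rho(p_{k+1})\in\mathcal U$.

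It remains to bound $\rho(p_k)$. With respect to $F\oplus F^\perp$, write
\[
\rho(p_k)=\begin{pmatrix}A_k&B_k\\0&D_k\end{pmatrix},
\]
and let $B_k^*$ be the upper right block of $\rho(s_nb_k)$. Block multiplication gives
\[
B_{k+1}D_{k+1}^{-1}=B_kD_k^{-1}+A_kB_k^*D_{k+1}^{-1}.
\]
The last term is $O(2^{-k})$, and the $D_k$ are bounded. Hence the $B_k$ are bounded.
\end{proof}

We will use the following consequence of properness several times. Let $(r_n,g_n)$ be a scaling sequence, and put $P_n=g_n/r_n$. Suppose that $l\in L$ and that $P\zeta$ and $Pl\zeta$ both lie in $\cO$, for some $\zeta$. The element $g_nlg_n^{-1}$ maps $P_n\zeta$ to $P_nl\zeta$. So these elements have a cluster point $\tilde l\in L$, and
\begin{equation}\label{eq:inter}
Pl=\tilde lP,\qquad h_\infty l^{-T}=\tilde l^{-T}h_\infty .
\end{equation}

\begin{prop}\label{prop:gamma}
Let the action be proper, and let $(r_n,g_n)$ be a scaling sequence. Put $\cO_1=P^{-1}(\cO)$ and $L_1=\{l\in L:l\cO_1=\cO_1\}$.
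\begin{enumerate}[label=(\alph*)]
\item The cone $\cO_1$ is an open and relatively closed subset of $\cO$. There is $l_0\in L$ such that $l_0P\cO_1\subset\cO_1$ and $l_0g_n\in L_1$ for large $n$.
\item The pairs $(r_n^d,(l_0g_n)^d)$ form a scaling sequence with limit $P_*=(l_0P)^d$. The subspace $E=\ker P_*$ is proper and $L_1$-invariant, $\cO_1+E=\cO_1$, and $\bar P_*$ is invertible.
\item There are $\gamma_r\in L_1$ satisfying \eqref{eq:gamma}. If the scaling sequence is contractive, then also $\|\gamma_r^{-1}\|\le Cr^{-\eps}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $P\zeta\in\cO$, then $P_n\zeta\in\cO$ for large $n$, so $\zeta\in\cO$. Thus $\cO_1\subset\cO$. If $l\cO_1$ meets $\cO_1$, then \eqref{eq:inter} applies and gives $l\cO_1=\cO_1$. Since $\cO_1$ meets every orbit, its translates partition $\cO$ into open sets. Hence $\cO_1$ is closed in $\cO$.

Choose $\zeta\in\cO_1$ and $l_0\in L$ with $l_0P\zeta\in\cO_1$. For large $n$ we have $l_0g_n\zeta\in\cO_1$, and so $l_0g_n\in L_1$. It follows that $l_0P\cO_1\subset\cO\cap\overline{\cO_1}=\cO_1$.

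(b) The two limits of the new sequence are $P_*$ and $h_*=(l_0^{-T}h_\infty)^d$. We have $P_*\cO_1\subset\cO_1$, so this is a scaling sequence and $E\ne\R^d$. Equation \eqref{eq:inter} applies to it for every $l\in L_1$. Thus $E$ is invariant under $l$, and $\ker h_*$ is invariant under $l^{-T}$.

The $d$-th power of a $d\times d$ matrix has the same kernel as its square. So $P_*$ and $h_*$ induce invertible maps modulo their kernels. Finally, let $\eta\in\cO_1$ and $v\in E$. Then $(l_0P_n)^d(\eta+v)\to P_*\eta\in\cO_1$, and therefore $\eta+v\in\cO_1$.

(c) Apply Lemma \ref{lem:gaps} to the new sequence, with
\[
\Gamma=\R^+\times L_1,\qquad\tau(r,g)=\log r,\qquad\rho(r,g)=(g/r)\oplus g^{-T},\qquad F=E\oplus\ker h_* .
\]
Write $p_k=(t_k,f_k)$, and put $\gamma_r=f_k$ for $t_k\le r<t_{k+1}$. Then $r$ is comparable to $t_k$, and $2^{-k}=O(r^{-\eps})$ for some $\eps\in(0,1)$. This gives \eqref{eq:gamma}. If $h_\infty=0$, then $\ker h_*=\R^d$, and we get $\|\gamma_r^{-1}\|\le2^{-k}$.
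\end{proof}

The wavelets in our tests need not be bandlimited, so cocompactness requires an argument.

\begin{lem}\label{lem:cocompact}
If $H$ resolves $\xi$, then the dual action is proper and cocompact, and $\xi$ lies in the closure of $\R^+L\eta$ for every $\eta\in\cO$.
\end{lem}

\begin{proof}
Properness follows from Lemma \ref{lem:basic}(a). Take $W$, $\psi$ and $P$ as in Lemma \ref{lem:baire}. The orbit of $\eta$ contains some $\zeta\in\Omega_\psi$, and the points $P_n\zeta\in\R^+L\eta$ converge to a point of $C(\overline W)$. Since $W$ can be arbitrarily small, the last assertion follows.

For cocompactness we use the notation of Proposition \ref{prop:gamma}. The convex cone $\Sigma=P^{-1}(C(\overline W))$ satisfies $\Omega_\psi\subset\Sigma\subset\cO_1$. Moreover $P_*\Sigma\subset\R^+Q_1$, where $Q_1=(l_0P)^{d-1}(l_0\overline W\cap\cO_1)$ is a compact subset of $\cO_1$. By Lemma \ref{lem:basic}(b), the invertible map $\bar P_*$ preserves $\cO_1\cap E^\perp$. So the projection $\Sigma'$ of $\Sigma$ to $E^\perp$ satisfies
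\begin{equation}\label{eq:base}
\Sigma'\subset\R^+Q_2\qquad\text{for some compact }Q_2\subset\cO_1\cap E^\perp .
\end{equation}
The set $\Sigma'$ is convex and omits $0$. Hence $\widehat\psi$ vanishes on a half-space whose boundary contains $E$, and so it vanishes to infinite order on $E$. Taylor's formula gives
\[
|\widehat\psi(\zeta)|\le C_N\min\{1,|\zeta'|\}^N(1+|\zeta|)^{-N}.
\]
Split $\Omega_\psi$ into the pieces
\[
\Omega_{j,k}=\{\zeta\in\Omega_\psi:2^j\le|\zeta'|<2^{j+1},\ 2^k\le|\zeta|/|\zeta'|<2^{k+1}\},\qquad j\in\Z,\ k\ge0 .
\]
On $\Omega_{j,k}$ we have $|\widehat\psi|=O(2^{-N(|j|+k)})$ for every $N$.

Put $r=2^{k/\eps}$. By \eqref{eq:gamma}, $|\gamma_r\zeta|/r\le C2^j$ on $\Omega_{j,k}$. By \eqref{eq:base} and Remark \ref{rem:compact}, there is a compact $Q\subset\cO_1$, independent of $j$ and $k$, with
\begin{equation}\label{eq:piece}
\Omega_{j,k}\subset\gamma_r^{-1}(2^jrQ).
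\end{equation}
In particular, each piece is relatively compact in $\cO$.

Let $\mu_\eta(A)$ be the Haar measure of $\{g\in L:g^{-1}\eta\in A\}$. By properness and left invariance, $\mu_\eta(sQ)=\mu_{\eta/s}(Q)$ is bounded uniformly in $\eta\in\cO$ and $s>0$. Replacing $A$ by $l^{-1}A$ multiplies $\mu_\eta(A)$ by a value of the modular function. That value is $|\det\operatorname{Ad}(l)|^{\pm1}\le(\|l\|\,\|l^{-1}\|)^{d^2}$. So \eqref{eq:piece} gives $\mu_\eta(\Omega_{j,k})\le C2^{kd^2/\eps}$. It follows that the series
\[
1=\sum_{j,k}\int_{\Omega_{j,k}}|\widehat\psi|^2\dd\mu_\eta
\]
converges uniformly in $\eta\in\cO$. Hence a fixed finite union of pieces meets every orbit.
\end{proof}

We can now construct the shears.

\begin{prop}\label{prop:structure}
Let the action be proper and cocompact, and suppose that a scaling sequence exists. Suppose also that some point of $\cO$ lies in the closure of $\R^+L\eta$ for all $\eta\in\cO$. Then the action is isotropic modulo shears. If the scaling sequence is contractive, we are in the contractive case.
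\end{prop}

\begin{proof}
Take $\cO_1$, $E$ and $\gamma_r$ from Proposition \ref{prop:gamma}. From now on, $(r_n,g_n)$ denotes the sequence in part (b) of that proposition, and $P=\lim P_n$ its limit. Thus $E=\ker P$ and $P\cO_1\subset\cO_1$.

\emph{Step 1: For $\eta\in\cO_1$ we have $\eta+E\subset L\eta$.}
The orbit space $\cM=\cO/L$ is compact and metrizable. Fix a metric on it, and let $\varrho$ be the uniform distance between continuous self-maps of $\cM$. The homeomorphisms $\Phi_r[\eta]=[\eta/r]$, $r>0$, form a commutative group. Composing on the right with $\Phi_{1/(rs)}$ shows that
\begin{equation}\label{eq:sym}
\varrho(\Phi_r,\Phi_s)=\varrho(\Phi_{1/s},\Phi_{1/r}).
\end{equation}
The quotient map $\cO_1\to\cM$ is open and onto, so some compact $Q\subset\cO_1$ maps onto $\cM$. For $\eta\in\cO_1$ we have $\Phi_{r_n}[\eta]=[P_n\eta]\to[P\eta]$, uniformly on $Q$. Thus $\Phi_{r_n}$ converges uniformly to a map $\Phi_\infty$ with $\Phi_\infty[\eta]=[P\eta]$ for all $\eta\in\cO_1$.

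By \eqref{eq:sym}, the inverses $\Phi_{1/r_n}$ also converge uniformly. Their limit is inverse to $\Phi_\infty$, so $\Phi_\infty$ is bijective. For $v\in E$ we have $\Phi_\infty[\eta+v]=\Phi_\infty[\eta]$, and the claim follows. The orbits of a proper action are embedded submanifolds, so we also get $E\subset\fl\eta$.

\emph{Step 2: The group $\cN$.}
For $\eta\in\cO$, let $\fl_\eta=\{Y\in\fl:Y\eta=0\}$. Stabilizers are compact, so $\fl_\eta$ contains no nonzero nilpotent matrix.

For $Y\in\fl$, put $Y_n=g_nYg_n^{-1}$, so that $Y_nP_n=P_nY$. The sequence $(Y_n)$ is bounded. Otherwise $\|Y_n\|\to\infty$ and $Y_n/\|Y_n\|\to Z\in\fl\setminus\{0\}$ along a subsequence. All $Y_n$ have the same eigenvalues, so $Z$ is nilpotent. Also $ZP=0$, so $Z\in\fl_{P\eta}$ for $\eta\in\cO_1$, which is impossible.

After passing to a subsequence, $\theta(Y)=\lim Y_n$ defines an endomorphism of the Lie algebra $\fl$. It preserves characteristic polynomials and satisfies $\theta(Y)P=PY$. So the ideal $\fn=\ker\theta$ consists of nilpotent matrices with range in $E$. In particular, $\fn\cap\fl_\eta=\{0\}$ for all $\eta\in\cO$, and $\theta$ maps $\fl_\eta$ injectively into $\fl_{P\eta}$ for $\eta\in\cO_1$.

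Since $\Phi_\infty$ is onto, we can choose $\eta\in\cO_1$ such that $\dim\fl_{P\eta}$ is the smallest stabilizer dimension that occurs in $\cO$. Then $\theta(\fl_\eta)=\fl_{P\eta}$. Given $v\in E$, write $v=Y\eta$ by Step 1. We have $\theta(Y)P\eta=Pv=0$, so $Y\in\fl_\eta+\fn$. Hence $\fn\eta=E$ and $\dim\fn=\dim E$.

Let $J(\zeta)$ be the determinant of the map $\fn\to E$, $Y\mapsto Y\zeta$, in fixed bases. It is a polynomial without zeros in $\cO$. By Engel's theorem, $\cN=\exp\fn$ is a closed connected unipotent subgroup of $L$. It preserves every coset of $E$. It also preserves $J$, because it acts unipotently on $\fn$ and on $E$.

If $J$ has no zeros on a coset of $E$, then all $\cN$-orbits in that coset are open, so $\cN$ is transitive on it. This applies to the cosets in $\cO_1$. Hence $J(\zeta+v)=J(\zeta)$ for $v\in E$ and $\zeta\in\cO_1$. Being a polynomial identity, this holds for all $\zeta\in\R^d$. Therefore $\cN\eta=\eta+E$ for every $\eta\in\cO$.

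\emph{Step 3: Invariance under all of $L$.}
Let $E_1=\sum_{l\in L}lE$. By Step 2, $\cO+E_1=\cO$. The matrix $P$ preserves $E_1$, because each $P_n$ does. It is surjective modulo $E$, and hence invertible modulo $E_1$. Lemma \ref{lem:basic}(b), applied in $\R^d/E_1$, gives $P\cO\subset\cO$.

Thus \eqref{eq:inter} applies to every $l\in L$, and $E$ is $L$-invariant. Since $\theta(lYl^{-1})=\tilde l\,\theta(Y)\,\tilde l^{-1}$, the group $\cN$ is normal. This proves \ref{I2}, and Proposition \ref{prop:gamma}(c) gives \ref{I3}, including the contractive case.

\emph{Step 4: Density.}
For $q\in Q$ and $r\ge1$, we have $\Phi_r[q]=[\gamma_rq/r]$. The matrices $\gamma_r/r$ are bounded, and by Remark \ref{rem:compact} they map $Q$ into a fixed compact subset of $\cO$. So $\{\Phi_r:r\ge1\}$ is totally bounded with respect to $\varrho$. By \eqref{eq:sym}, the whole group $\{\Phi_r:r>0\}$ is totally bounded, and its closure is a compact group of homeomorphisms.

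We conclude by the usual argument for equicontinuous flows \cite{Au}. The orbits of this compact group are the closures of the $\Phi$-orbits, and they partition $\cM$. By assumption they have a common point, so there is only one. This proves \ref{I1}.
\end{proof}

\section{Characterization of the dilation groups that resolve the wavefront set}\label{sec:main}

We now combine the two preceding sections.

\begin{thm}\label{thm:main}
Let $H\subset\GL(d,\R)$ be a closed subgroup, and let $\cO\subset\R^d\setminus\{0\}$ be a nonempty open $H^T$-invariant cone. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $H$ resolves at least one direction $\xi\in\cO\cap S^{d-1}$.
\item Condition \ref{I1} holds, and a scaling sequence exists.
\item The dual action is isotropic modulo shears.
\item There are admissible wavelets $\psi_n$ and sets $V_n\Subset\cO$ such that statements (1)--(3) of Theorem \ref{thm:suff} are equivalent for all $u\in\cS'(\R^d)$, $x\in\R^d$ and $\xi\in\cO\cap S^{d-1}$.
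\end{enumerate}
The following are also equivalent:
\begin{enumerate}[label=(\alph*$'$)]
\item $H$ resolves at least one direction by tests each of which has a bandlimited wavelet or standard weights.
\item Condition \ref{I1} holds, and a contractive scaling sequence exists.
\item The dual action is isotropic modulo shears, and we are in the contractive case.
\item Statement (d) holds with $\supp\widehat\psi_n\subset V_n$ and with \eqref{eq:ffv} in place of \eqref{eq:decay}.
\end{enumerate}
\end{thm}

\begin{proof}
Under (a), the hypotheses of Proposition \ref{prop:structure} hold by Lemmas \ref{lem:baire} and \ref{lem:cocompact}. That proposition gives \ref{I1}, so (a) implies (b). It also shows that (b) implies (c). Theorem \ref{thm:suff} shows that (c) implies (d).

Finally, assume (d) and fix $\xi$. Consider the tests with wavelet $\psi_n$ and weights $w_N(h)=\mathbf 1_{K_o(W,V_n,1)}(h)\|h^{-1}\|^N$, where $n\in\N$ and $W$ runs through a countable base of $\xi$-neighborhoods. They resolve $\xi$, which gives (a).

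The same chain of results proves the second list, with standard weights in the last step.
\end{proof}

The hypotheses of \cite[Theorem 4.6(a)]{FFV} at a single direction imply (a$'$). So every group covered by that theorem in one direction has a characterization of the form \eqref{eq:ffv} in \emph{all} directions of $\cO$, with one sequence of wavelets. In \cite{FFV}, this passage from one direction to all is proved when $\cO$ is a single orbit.

In the single orbit case, which includes all irreducibly admissible groups, our conditions reduce to linear algebra. Fix $\xi\in\cO\cap S^{d-1}$. Since the orbit is open, $\fl\xi=\R^d$. Hence the Lie algebra of $H$ contains a matrix $X$ with $X^T\xi=\xi$.

\begin{cor}\label{cor:orbit}
Let $\cO=H^T\xi$ be an open orbit with compact stabilizers, and let $X$ be any matrix as above.
\begin{enumerate}[label=(\roman*)]
\item Statements (a)--(d) hold if and only if
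\begin{equation}\label{eq:spec}
\sup_{t\ge0}\|e^{-tX}\|<\infty\qquad\text{and}\qquad\sup_{t\ge0}\|e^{t(X-I)}\|<\infty .
\end{equation}
Equivalently, all eigenvalues of $X$ lie in the strip $0\le\operatorname{Re}z\le1$, and those on its boundary are semisimple.
\item Statements (a$'$)--(d$'$) hold if and only if, in addition, no eigenvalue has real part zero. This is also the exact condition under which the hypotheses of \cite[Theorem 4.6(a)]{FFV} can be met.
\end{enumerate}
\end{cor}

\begin{proof}
Condition \ref{I1} is automatic here. If (c) holds, apply Lemma \ref{lem:uniform} with $Q=\{\xi\}$, $g=e^{tX^T}$ and $r=e^t$. This gives \eqref{eq:spec}, and in the contractive case also $e^{-tX}\to0$.

Conversely, assume \eqref{eq:spec}. A subsequence of $(e^n,e^{nX^T})$ is then a scaling sequence, because its limit satisfies $P\xi=\xi$. It is contractive if $e^{-tX}\to0$.

It remains to derive the hypotheses of \cite{FFV} from (c$'$). Take $V_n=B_{\delta_n}(\xi)\Subset\cO$ with $\delta_n\downarrow0$, and a $\xi$-neighborhood $W_0$ with $\overline{W_0}\subset\cO$. Suppose that $\zeta_0\in V_n$ and $g\zeta_0\in C(W_0,1)$, and put $r=|g\zeta_0|$. Lemma \ref{lem:uniform} gives $\|h^{-1}\|\le Cr$ and $\|h\|\le Cr^{-\eps}$, with $C$ independent of $n$. Hence $|g\zeta-g\zeta_0|\le2C\delta_n|g\zeta_0|$ for all $\zeta\in V_n$, which yields the weak cone approximation property. We also get $\|h^{-1}\|\le C'\|h\|^{-1/\eps}$. For an open orbit with compact stabilizers, these two properties imply microlocal admissibility for large $n$, by \cite[Lemma 4.7]{FFV}.
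\end{proof}

\begin{rem}\label{rem:windows}
In the single orbit case, the necessity of \eqref{eq:spec} persists if the tests may use arbitrary nonzero Schwartz functions. The proof of Lemma \ref{lem:baire} uses admissibility only to ensure that $\Omega_\psi$ meets every orbit. For one orbit, this follows from $\varnothing\ne\Omega_\psi\subset P^{-1}(\cO)\subset\cO$. So (b) holds.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Shearlet groups with arbitrary exponents}

For a real $(d-1)\times(d-1)$ matrix $B$, let
\[
H_B=\left\{\pm\begin{pmatrix}a&b^T\\0&e^{(\log a)B}\end{pmatrix}:a>0,\ b\in\R^{d-1}\right\}.
\]
The dual action is simply transitive on $\cO=(\R\setminus\{0\})\times\R^{d-1}$. For $\xi=(1,0,\ldots,0)^T$ we have $X=\diag(1,B)$.

Let $B=\diag(c_2,\ldots,c_d)$. By Corollary \ref{cor:orbit}, the group has a multiple wavelet characterization if and only if
\[
0\le c_i\le1\qquad\text{for all }i .
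\]
Bandlimited wavelets can be used if and only if $0<c_i\le1$ for all $i$. The range treated in \cite{FFV,ADDDF} is $0<c_i<1$.

If some $c_i$ vanishes, then $\|h\|\ge1$ on all of $H_B$. Since $\|h^{-1}\|$ is unbounded on every set $K_o$, microlocal admissibility fails. That condition is therefore not necessary. For $B=0$, the transform $W_{\psi_n}$ is a one-dimensional wavelet transform of a windowed Radon transform. In this case our criterion is related to the known detection of singularities from local Radon data \cite{Qu}.

The eigenvalues alone do not decide the question. For $d=3$, neither of the matrices
\[
B=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
gives a group that resolves any direction of $\cO$, although $B=0$ and $B=I$ do.

\subsection{Groups generated by one matrix}

Let $H=\{A^j:j\in\Z\}$ be closed. We claim that it resolves a direction, for some $\cO$, if and only if $d=2$ and $A$ is similar to $sR_\vartheta$. Here $s>0$, $s\ne1$, and $R_\vartheta$ is the rotation by an irrational multiple $\vartheta$ of $\pi$.

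Such a matrix satisfies Definition \ref{def:ims} on $\R^2\setminus\{0\}$, with $E=\{0\}$. Conversely, $H$ is discrete, so \ref{I2} forces $E=\{0\}$. By \eqref{eq:gamma}, some unbounded sequence of powers of $A$ has bounded condition numbers. Thus $A$ is similar to $s$ times an orthogonal matrix, with $s\ne1$. By \ref{I1}, the compact abelian group generated by that orthogonal matrix has an open orbit on $S^{d-1}$, and hence acts transitively. The sphere is then a torus, so $d=2$ and the matrix is an irrational rotation.

An example with integer entries is
\[
A=\begin{pmatrix}2&-1\\1&2\end{pmatrix}.
\]
This group satisfies (d$'$) in all directions of the plane. However, the weak cone approximation property fails for every nonincreasing sequence $(V_n)$ that supports admissible wavelets. Such sets lie in a fixed annulus and meet every orbit, so their areas are bounded below. The weak cone approximation property would force them into arbitrarily narrow sectors. So this condition is not necessary either, even for bandlimited wavelets and standard weights.

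\subsection{Discrete diagonal groups}

For $p,q>1$, let $H=\{\diag(\pm p^j,\pm q^k):j,k\in\Z\}$ and $\cO=(\R\setminus\{0\})^2$. The action is proper and cocompact, and \ref{I2} and \ref{I3} hold with $E=\{0\}$. The density condition holds exactly when $\log p/\log q$ is irrational. Thus the dilation factors $(2,3)$ resolve every direction of $\cO$, whereas the factors $(2,2)$ resolve none.

\section*{Concluding remarks}

The necessity statements rest on the two conventions in Definition \ref{def:test}: the family of tests is countable, and \eqref{eq:adm} holds at every point of $\cO$. Both agree with \cite[Theorem 4.6]{FFV}. We have not treated uncountable families. For groups that are not transitive on $\cO$, we have also not treated wavelets that satisfy \eqref{eq:adm} only almost everywhere, or windows that are not admissible at all. For an open orbit with compact stabilizers, Remark \ref{rem:windows} covers both of these cases.

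\end{document}
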